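\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{A necessary and sufficient condition for the expansion of the partition function of $\beta$-ensembles at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
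\maketitle

\begin{abstract}
Let $P>0$ and
\[
\Z_N=\int\prod_{i<j}^N|x_i-x_j|^{\frac{2P}{N}}\prod_{i=1}^Ne^{-V(x_i)}\diff x_i .
\]
Dworaczek Guera proved that $N^{-1}\log\Z_N$ has a complete expansion in powers of $N^{-1}$ when $V$ is a smooth decaying perturbation of the Gaussian potential. We determine the weakly confining potentials for which such an expansion exists. Let $V$ be any Borel function such that $V(x)-2P\log(1+|x|)$ is bounded below. For each $K\geq1$, the expansion holds up to $o(N^{-K})$ if and only if
\[
\int(1+|x|)^{2P}\log^K(e+|x|)\,e^{-V(x)}\diff x<\infty .
\]
This is true for all $P>0$ and in every dimension. If $e^{-V}$ has a moment of order larger than $2P$, the remainder is at most $C^{K+1}K!\,N^{-K-1}$ for all $K$ and $N$. The factorial growth is attained by the Gaussian potential. We also treat general repulsive interactions and find the first singular term of the expansion for Riesz gases with $s<d/2$. The proofs use polynomial interpolation in $1/N$ in place of the loop equations.
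\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

Fix $P>0$, $d\geq1$ and a non-zero locally finite Borel measure $\sigma$ on $\R^d$. The log-gas at high temperature is the probability measure
\begin{equation}\label{eq:model}
\diff\P_N=\frac1{\Z_N}\prod_{i<j}^N|x_i-x_j|^{\frac{2P}N}\prod_{i=1}^N\diff\sigma(x_i),
\qquad
\Z_N:=\int\prod_{i<j}^N|x_i-x_j|^{\frac{2P}N}\prod_{i=1}^N\diff\sigma(x_i).
\end{equation}
For $d=1$ and $\diff\sigma=e^{-V}\diff x$, this is the real $\beta$-ensemble with $N\beta=2P$. In that case Dworaczek Guera \cite{DwG} showed that
\begin{equation}\label{eq:goal}
\frac1N\log\Z_N=\sum_{i=0}^K\frac{c_i}{N^i}+o(N^{-K})
\end{equation}
for every $K$, provided that $V(x)=x^2/2+\phi(x)$ with $\phi\in\bigcap_nH^n(\R)$. The last section of \cite{DwG} asks for an extension to other confining potentials, such as $x^4$, and to two-dimensional logarithmic, Coulomb and Riesz interactions.

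Our purpose is to find the exact range of validity of \eqref{eq:goal}. The regularity of $V$ turns out to be irrelevant. The relevant quantities are
\[
f(x):=P\log(1+|x|^2),\qquad\diff\nu:=e^{f}\diff\sigma,\qquad M_K:=\int\log^K(e+|x|)\diff\nu(x)\in(0,\infty].
\]
They appear when one projects stereographically, as in \cite{Har}, onto a sphere of diameter $1$ in $\R^{d+1}$. The Euclidean distance between the images of $x$ and $y$ is $\delta(x,y)=|x-y|(1+|x|^2)^{-1/2}(1+|y|^2)^{-1/2}$. With
\begin{equation}\label{eq:glog}
g(x,y):=-2P\log\delta(x,y)=-2P\log|x-y|+f(x)+f(y)\geq0,
\end{equation}
the partition function becomes
\begin{equation}\label{eq:Zgeneral}
\Z_N=\int\exp\Big(-\frac1N\sum_{i<j}g(x_i,x_j)-\frac1N\sum_{i}f(x_i)\Big)\diff\nu^{\otimes N}.
\end{equation}
The \emph{thermal equilibrium measure} $\mu$ is the probability measure that minimizes
\begin{equation}\label{eq:functional}
\mathcal E(m):=\Ent(m|\nu)+\frac12\iint g\diff m^{\otimes2},\qquad\Ent(m|\nu):=\int\log\frac{\diff m}{\diff\nu}\diff m .
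\end{equation}
For the log-gas, $\mathcal E(m)=\Ent(m|\sigma)-P\iint\log|x-y|\diff m^{\otimes2}$ whenever both terms are finite.

\subsection{Assumptions}

For the log-gas we only ask that the reference measure does not concentrate too much on small balls.

\begin{assumption}\label{ass}
There are $C,\alpha>0$ and $\kappa\geq0$ such that $\nu(B(x,r))\leq C(1+|x|)^\kappa r^\alpha$ for all $x\in\R^d$ and $0<r\leq1$.
\end{assumption}

Let $\diff\sigma=e^{-V}\diff x$ with $V:\R^d\to\R\cup\{+\infty\}$ Borel. Assumption \ref{ass} holds as soon as $V$ is bounded below. It holds with $\kappa=0$ if $V-f$ is bounded below, which is the usual weak confinement condition \cite{Har}. It also holds with $\kappa=0$ for the Laguerre and Jacobi weights with any exponents larger than $-1$, and for arc length on a smooth closed curve.

Most of our arguments apply to \eqref{eq:Zgeneral} with more general $\nu$, $g$ and $f$. We call a bounded symmetric Borel kernel $k$ \emph{conditionally positive} if $\iint k\diff m^{\otimes2}\geq0$ for every finite signed measure $m$ of total mass zero.

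\begin{definition}\label{def:adm}
A triple $(\nu,g,f)$ is \emph{admissible} if:
\begin{enumerate}[label=(\roman*)]
\item $\nu$ is a finite non-zero measure on $\R^d$, $f:\R^d\to[0,\infty)$ is Borel, and $g:\R^d\times\R^d\to[0,\infty]$ is symmetric and lower semicontinuous;
\item for every $\eta>0$ there is a bounded conditionally positive kernel $k\leq g$ such that $\sup_x\int(g-k)(x,y)\diff\nu(y)\leq\eta$.
\end{enumerate}
\end{definition}

For an admissible triple, $\mu$ exists and is unique (Lemma \ref{lem:eq}). We write
\[
\bar k(x,y):=k(x,y)-\int k(x,\cdot)\diff\mu-\int k(\cdot,y)\diff\mu+\iint k\diff\mu^{\otimes2}
\]
for the centred version of a kernel $k$. When $g\in L^2(\mu^{\otimes2})$, we denote by $\mathcal G$ the operator on $L^2(\mu)$ with kernel $\bar g$ and by $\tau_j\geq0$ its eigenvalues. We set $\det_2(1+\mathcal G):=\prod_j(1+\tau_j)e^{-\tau_j}$.

\subsection{Main results}

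\begin{theorem}[Characterization of the expansion]\label{thm:main}
Consider the log-gas \eqref{eq:model} under Assumption \ref{ass}. For $K\geq1$, consider the statements:
\begin{enumerate}[label=(\alph*)]
\item $M_K<\infty$;
\item there are real numbers $c_0,\dots,c_K$ such that
\[
\boxed{\frac1N\log\Z_N=\sum_{i=0}^K\frac{c_i}{N^i}+o(N^{-K});}
\]
\item there are real numbers $c_0,\dots,c_{K-1}$ such that $\frac1N\log\Z_N=\sum_{i<K}c_iN^{-i}+O(N^{-K})$.
\end{enumerate}
Then (a)$\,\Rightarrow\,$(b)$\,\Rightarrow\,$(c). If $\kappa=0$, or if $M_1<\infty$, the three statements are equivalent. Under (a),
\[
c_0=-\mathcal E(\mu),\qquad c_1=-P\iint\log|x-y|\diff\mu(x)\diff\mu(y)-\frac12\log{\det}_2(1+\mathcal G).
\]
\end{theorem}

So a weakly confining potential has a complete expansion if and only if all the $M_K$ are finite. For example, let $d=1$ and $V(x)=(P+\frac12)\log(1+x^2)+a\log\log(e+|x|)$. Then (b) holds exactly when $K<a-1$.

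On the line, the condition $\kappa=0$ is no restriction for potentials that are bounded below and monotone near $\pm\infty$. Indeed, if $\Z_N<\infty$ for some $N\geq2P$, Fubini's theorem gives $\int|x|^{2P-2P/N}e^{-V}\diff x<\infty$. Monotonicity then gives $e^{-V(x)}=O(|x|^{-2P})$.

A slightly stronger moment condition gives estimates that are uniform in the order. We write $\mu_N:=N^{-1}\sum_i\delta_{x_i}$.

\begin{theorem}[Factorial bounds and linear statistics]\label{thm:gevrey}
Under Assumption \ref{ass}, suppose that $\int(1+|x|)^{2P+\varepsilon}\diff\sigma<\infty$ for some $\varepsilon>0$. There is $C>0$ such that for all $K\geq0$ and $N\geq1$,
\[
\boxed{\Big|\frac1N\log\Z_N-\sum_{i=0}^K\frac{c_i}{N^i}\Big|\leq\frac{C^{K+1}K!}{N^{K+1}}.}
\]
For $d=1$ and $V(x)=x^2/2$, one has $|c_{2j}|\sim2(2\pi)^{-2j}P^{2j-1}(2j-2)!$ as $j\to\infty$. Hence $K!$ cannot be replaced by $K!^{\theta}$ with $\theta<1$.

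Moreover, for every $p\geq1$ and every bounded Borel function $\phi$ on $(\R^d)^p$, the $\P_N$-expectation of $\int\phi\diff(\mu_N-\mu)^{\otimes p}$ has a complete expansion $\sum_{i\geq\lceil p/2\rceil}b_iN^{-i}$.
\end{theorem}

Taking $K=\lfloor N/(eC)\rfloor$ shows that the coefficients determine $\log\Z_N$ up to an exponentially small error. The theorem covers all confining polynomials, $|x|^p$ for every $p>0$, and all bounded measurable perturbations of these.

The next result describes how the expansion ends when only finitely many moments exist. For $j\geq1$ and $u\geq0$, put
\[
e_j(u):=(-1)^j\Big(e^{-u}-\sum_{i<j}\frac{(-u)^i}{i!}\Big).
\]
This function is increasing, $e_{j+1}'=e_j$, and $e_j(u)\asymp\min(u^j,u^{j-1})$.

\begin{theorem}[General interactions and first singular term]\label{thm:general}
Let $(\nu,g,f)$ be admissible and $K\geq1$. Suppose that $\int f^K\diff\nu+\iint g^{K+1}\diff\nu^{\otimes2}<\infty$, and set
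\[
\sF_N:=\int e_{K+1}\Big(\frac fN\Big)\diff\mu,\qquad\sG_N:=\frac N2\iint e_{K+2}\Big(\frac gN\Big)\diff\mu^{\otimes2}.
\]
Then $\sF_N+\sG_N=o(N^{-K})$, and the partition function \eqref{eq:Zgeneral} satisfies
\[
\boxed{\frac1N\log\Z_N=\sum_{i=0}^K\frac{c_i}{N^i}+(-1)^{K+1}(\sF_N-\sG_N)+o(\sF_N+\sG_N)+O(N^{-K-1}).}
\]
Here $c_0=-\mathcal E(\mu)$ and $c_1=\frac12\iint g\diff\mu^{\otimes2}-\int f\diff\mu-\frac12\log\det_2(1+\mathcal G)$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}[label=(\roman*)]
\item For the log-gas, without Assumption \ref{ass}, \eqref{eq:goal} holds for all $K$ if $\nu$ is finite and $\log|x-y|\in L^p(\nu^{\otimes2})$ for all $p<\infty$.
\item Let $g(x,y)=|x-y|^{-s}$ with $0<s<d/2$. Let $f=0$, and let $\nu\neq0$ have a bounded integrable density. Put $p=d/s$ and $\Upsilon=\frac12|B(0,1)|\int(\diff\mu/\diff x)^2\diff x$. Then
\[
\frac1N\log\Z_N-\sum_{0\leq i<p-1}\frac{c_i}{N^i}\sim
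\begin{cases}
-\Upsilon\,\Gamma(1-p)\,N^{1-p}&\text{if }p\notin\mathbb N,\\[2pt]
\dfrac{(-1)^p\,\Upsilon}{(p-1)!}\,N^{1-p}\log N&\text{if }p\in\mathbb N.
\end{cases}
\]
\end{enumerate}
\end{corollary}

Thus the complete expansion extends to the two-dimensional Coulomb gas. It fails for the three-dimensional one, where a term of order $N^{-2}\log N$ appears.

\subsection{Connection with the literature and motivations}

\paragraph{Expansions for $\beta$-ensembles.}
At fixed $\beta$, complete expansions were obtained from the loop equations by Borot and Guionnet \cite{BG}. Dworaczek Guera, Lambert and Peilen \cite{DLP} treat one-cut analytic potentials when $N\beta$ exceeds every power of $\log N$. Neither result covers $N\beta=2P$. In this regime the leading order follows from large deviations \cite{GZ}, and Gaussian fluctuations are established in \cite{HL,DM}. Apart from exactly solvable weights, the only complete expansion of the partition function that we know of is that of \cite{DwG}. That paper also expands the linear statistics, for smooth square-integrable test functions and a class of smooth potentials.

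\paragraph{Mean-field partition functions.}
For smooth functionals of sums of independent vectors, the constant term goes back to Bolthausen \cite{Bol}, and higher orders were studied by Albeverio and Liang \cite{AL}. For singular interactions, bounds on $\log\Z_N-Nc_0$ that are uniform in $N$ are due to Delgadino and Gvalani \cite{DG}, Duerinckx and Jabin \cite{DJ}, Wang and Zhao \cite{WZ}, and Delgadino, Gvalani and Rosenzweig \cite{DGR}.

The determinant formula for $c_1$ is not new: see \cite{WZ,DGR}. For a bounded equilibrium density, with tail conditions in the logarithmic case, \cite{DGR} proves $\log\Z_N=Nc_0+c_1+o(1)$. The error there is $O(N^{-c})$ for the log-gas and a negative power of $\log N$ for Riesz gases with $s<d/2$. The authors expect the true rate to be $N^{-1}$ in the first case and to depend on $s$ in the second. In our setting, Theorem \ref{thm:main} with $K=2$ gives the exact condition for the rate $N^{-1}$, and Corollary \ref{cor} gives the Riesz rate.

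We borrow two ideas from \cite{DG,DGR}. The first is to split the interaction into a bounded positive definite part and a small remainder. The second, used in Proposition \ref{prop:converse}, is to combine the long-range part of the logarithm with the one-body term.

\paragraph{The polynomial method.}
Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} derive expansions for spectral statistics of random matrices from Markov's inequalities and the rational dependence of moments on $1/N$. Chen, Garza-Vargas and van Handel \cite{CGV} found the optimal scale for interpolation from the points $1/N$. We apply this method to the energy of a particle system. Lemma \ref{lem:interp} is a weak form of the interpolation inequality of \cite{CGV}, for which we include a direct proof.

\subsection{Outline of the proof}

We write $\Z_N=e^{Nc_0}\,\E e^{-H_N}$. The particles are now independent with law $\mu$, and $H_N$ is a degenerate $U$-statistic plus an empirical mean.

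\paragraph{Exponential moments.}
The moment $\E H_N^n$ is a polynomial in $1/N$ of degree at most $n$. The Taylor series of $e^{-y}$ cannot be integrated term by term when $P$ is large. We therefore rearrange it with a conformal map. This expresses $\E e^{-H_N}$ as a sum of polynomials in $1/N$ whose values at the points $1/N$ decay geometrically in the degree. Interpolation bounds their derivatives, and Theorem \ref{thm:gevrey} follows.

\paragraph{Finitely many moments.}
We truncate $f$ and $g$ at height $L$ and study the change in $\E e^{-H_N}$ when $L$ is doubled. A direct estimate of this change is sharp only for $N\asymp L$. Interpolation turns it into a full expansion in powers of $L/N$ with the same prefactor. For $N\asymp L$ the change can be computed to leading order, and this identifies the coefficients for large $L$. Summing over dyadic $L$ proves Theorem \ref{thm:general}. The necessity of $M_1<\infty$ needs a separate anti-concentration argument.

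\subsection{Notations and conventions}

The variables $X_1,X_2,\dots$ are independent with law $\mu$, and $\E$, $\P$ refer to them. Under $\E$, $\mu_N$ is their empirical measure. We put
\[
T_N[k]:=\frac1N\sum_{i<j\leq N}\bar k(X_i,X_j),\qquad A_N[v]:=\frac1N\sum_{i\leq N}v(X_i).
\]
For $p<\infty$, $\|\cdot\|_p$ is the norm of $L^p(\mu)$ or $L^p(\mu^{\otimes2})$. The norm $\|\cdot\|_\infty$ is the supremum norm, and $\|\cdot\|_{[a,b]}$ is the supremum over $[a,b]$. By orthogonality, $\E T_N[k]^2\leq\|k\|_2^2$. Positive constants $c,C$ may change from line to line and never depend on $N$ or on the truncation level.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:apriori} contains the a priori bounds. Section \ref{sec:poly} proves the expansion under exponential moments, and Section \ref{sec:trunc} proves Theorem \ref{thm:general}. The other results are deduced in Section \ref{sec:proofs}. Appendix \ref{app} collects three auxiliary lemmas.

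\section{A priori bounds}\label{sec:apriori}

\subsection{Equilibrium measure}

\begin{lemma}\label{lem:eq}
Let $(\nu,g,f)$ be admissible. Then $\mathcal E$ has a unique minimizer $\mu$. The function $U:=\int g(\cdot,y)\diff\mu(y)$ is bounded, and $\diff\mu=e^{-U-\lambda}\diff\nu$ for some $\lambda\in\R$. With $I:=\int U\diff\mu$ and $b:=I/2-U$, we have $c_0:=-\mathcal E(\mu)=\lambda+I/2$ and
\begin{equation}\label{eq:split}
\Z_N=e^{Nc_0}z(N),\qquad z(N):=\E e^{-H_N},\qquad H_N:=T_N[g]+A_N[f+b].
\end{equation}
\end{lemma}

\begin{proof}
Definition \ref{def:adm}(ii) gives $\sup_x\int g(x,\cdot)\diff\nu<\infty$. It also gives $\iint g\diff m^{\otimes2}\geq0$ if $m$ has mass zero and a bounded density with respect to $\nu$. In particular $\tau_j\geq0$ once $\mu$ is known to have a bounded density.

The entropy has weakly compact sublevel sets, and the energy is non-negative and lower semicontinuous. So a minimizer $\mu$ exists, and $\mathcal E(\mu)<\infty$. By Fubini's theorem $U\in L^1(\nu)$, so we can define a probability measure $\diff m=e^{-U-\lambda}\diff\nu$. It has finite entropy and energy. By convexity of the entropy, the right derivative of $\mathcal E((1-t)\mu+tm)$ at $t=0$ is at most
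\[
\Ent(m|\nu)-\Ent(\mu|\nu)+\int U\diff(m-\mu)=-\Ent(\mu|m).
\]
Hence $\mu=m\leq e^{-\lambda}\nu$, and $U$ is bounded. Any other minimizer $\mu'$ also has a bounded density, and
\[
0=\mathcal E(\mu')-\mathcal E(\mu)=\Ent(\mu'|\mu)+\frac12\iint g\diff(\mu'-\mu)^{\otimes2}.
\]
This forces $\mu'=\mu$. To obtain \eqref{eq:split}, insert $\diff\nu=e^{U+\lambda}\diff\mu$ and $g(x,y)=\bar g(x,y)+U(x)+U(y)-I$ in \eqref{eq:Zgeneral}.
\end{proof}

Since $c\nu\leq\mu\leq C\nu$, moment conditions can be read with either measure.

\subsection{Exponential moments of the energy}

In the next two lemmas, $\mu$ is an arbitrary probability measure.

\begin{lemma}[Lower tail]\label{lem:lower}
Let $k'$ be bounded and conditionally positive. Let $k''\geq0$ be symmetric and square-integrable, with $\sup_x\int k''(x,\cdot)\diff\mu\leq1/80$. Then, for all $N$,
\[
\E e^{-2T_N[k'+k'']}\leq\exp\big(4\|k'\|_\infty+28\|k''\|_2^2\big).
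\]
\end{lemma}

\begin{proof}
We have $\sum_{i,j}\overline{k'}(X_i,X_j)=N^2\iint k'\diff(\mu_N-\mu)^{\otimes2}\geq0$. Removing the diagonal gives $T_N[k']\geq-2\|k'\|_\infty$. It remains to treat $k''$.

Put $q=2\overline{k''}$ and $\eta=1/40$. Then $q\geq-2\eta$ and $\sup_x\int|q(x,\cdot)|\diff\mu\leq4\eta$. Let $\varphi(u)=u^2/2$ for $|u|\leq1$ and $\varphi(u)=|u|-1/2$ otherwise. This function is convex, and both $\varphi$ and $\varphi'$ are $1$-Lipschitz. Moreover,
\begin{equation}\label{eq:huber}
\varphi'^2\leq2\varphi,\qquad\varphi(u+v)\leq2\varphi(u)+v^2,\qquad e^u\leq1+u+2\varphi(u)\quad\text{for }u\leq1.
\end{equation}
For $0\leq j\leq N$, define
\[
u_j(x)=\frac1N\sum_{i\leq j}q(x,X_i),\quad Q_j=\int\varphi(u_j)\diff\mu,\quad
\mathcal M_j=\exp\Big(-\sum_{i<j}u_i(X_{i+1})+5(N-j)Q_j\Big).
\]
Then $\mathcal M_0=1$, $\mathcal M_N=e^{-2T_N[k'']}$, $u_j\geq-2\eta$ and $\int u_j\diff\mu=0$.

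Condition on $X_1,\dots,X_j$ and write $y=X_{j+1}$. By Taylor's formula, $N(Q_{j+1}-Q_j)=\psi(y)+\rho(y)$, where
\[
\psi(y)=\int\varphi'(u_j(x))q(x,y)\diff\mu(x),\qquad0\leq\rho(y)\leq\frac1{2N}\int q(x,y)^2\diff\mu(x).
\]
Both $|\psi|$ and $|\psi+\rho|$ are at most $4\eta$, and $\int\psi\diff\mu=0$. The Schur test gives $\|\psi\|_2^2\leq32\eta^2Q_j$. With $\theta=5(N-j-1)/N\in[0,5]$, we have
\[
\mathcal M_{j+1}=\mathcal M_j\,e^{-5Q_j}\exp\big(-u_j(y)+\theta\psi(y)+\theta\rho(y)\big).
\]
The last exponent is at most $22\eta\leq1$, with or without the term $\theta\rho$. Therefore, by \eqref{eq:huber},
\[
\int e^{-u_j+\theta\psi+\theta\rho}\diff\mu\leq\int e^{-u_j+\theta\psi}\diff\mu+5e\int\rho\diff\mu
\leq1+(4+1600\eta^2)Q_j+\frac7N\|q\|_2^2 .
\]
Since $4+1600\eta^2=5$, we get $\E\mathcal M_{j+1}\leq e^{7\|q\|_2^2/N}\,\E\mathcal M_j$. We conclude by iterating and using $\|q\|_2\leq2\|k''\|_2$.
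\end{proof}

A bound of the following type is also proved in \cite{DGR}.

\begin{lemma}[Upper tail]\label{lem:upper}
Let $k$ be symmetric, with $\sup_x\int e^{\varepsilon|k(x,\cdot)|}\diff\mu<\infty$ for some $\varepsilon>0$. Then $\sup_N\E e^{tT_N[k]}<\infty$ for all small $t>0$.
\end{lemma}

\begin{proof}
The variable $T_N[k]$ is the average of $\frac2N\sum_{i\in S,\,j\notin S}\bar k(X_i,X_j)$ over all subsets $S\subset\{1,\dots,N\}$. By Jensen's inequality it suffices to treat one $S$. Put $\xi(x)=N^{-1}\sum_{j\notin S}\bar k(x,X_j)$ and $u=2t\xi$, with $t\leq1/2$. We have $\int u\diff\mu=0$ and $1\leq e^u-u\leq e^{\min(u^2,|u|)}$. Integrating over $(X_i)_{i\in S}$ therefore gives
\[
\Big(\int(e^{u}-u)\diff\mu\Big)^{|S|}\leq\int(e^u-u)^N\diff\mu\leq\int e^{2tN\min(\xi^2,|\xi|)}\diff\mu .
\]
By Bernstein's inequality, $\P\big(N\min(\xi(x)^2,|\xi(x)|)>w\big)\leq2e^{-cw}$, uniformly in $x$, $S$ and $N$. It suffices to take $2t<c$.
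\end{proof}

\begin{lemma}[Constant term]\label{lem:const}
Let $(\nu,g,f)$ be admissible, with $f\in L^1(\nu)$ and $g\in L^2(\nu^{\otimes2})$. Then $\sup_N\E e^{-2H_N}<\infty$, and
\[
z(N)\longrightarrow a_0:=e^{I/2-\int f\diff\mu}\,{\det}_2(1+\mathcal G)^{-1/2}\in(0,\infty).
\]
\end{lemma}

\begin{proof}
The bound follows from Lemma \ref{lem:lower}, because $f+b$ is bounded below. By the limit theorem for degenerate $U$-statistics with square-integrable kernel \cite[Section 5.5.2]{Ser}, $T_N[g]$ converges in law to $\frac12\sum_j\tau_j(G_j^2-1)$. Here the $G_j$ are independent standard Gaussian variables. Also $A_N[f+b]\to\int f\diff\mu-I/2$ almost surely. Since $e^{-H_N}$ is bounded in $L^2$, the expectations converge. Finally, $\E e^{-\tau(G_1^2-1)/2}=((1+\tau)e^{-\tau})^{-1/2}$.
\end{proof}

\section{Asymptotic expansion under exponential moments}\label{sec:poly}

\subsection{Polynomial structure}

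Let $k$ be a symmetric kernel and $v$ a function, both with moments of all orders. Let $p\geq0$ and let $\phi$ be a bounded Borel function of $p$ variables. We set
\[
Y_N:=T_N[k]+A_N[v],\qquad W_N:=\int\phi\diff(\mu_N-\mu)^{\otimes p}=\frac1{N^p}\sum_{i_1,\dots,i_p}\phi^\circ(X_{i_1},\dots,X_{i_p}).
\]
Here $\phi^\circ$ is obtained by centring $\phi$ in each variable. For $p=0$ we take $W_N=1$.

\begin{lemma}\label{lem:moments}
For each $n\geq0$ there is a polynomial of degree at most $n+p$ whose value at $1/N$ is $\E[W_NY_N^n]$ for every $N\geq1$.
\end{lemma}

\begin{proof}
Write $T_N[k]=\frac1{2N}\sum_{i\neq j}\bar k(X_i,X_j)$, expand the product, and group the terms according to which indices coincide. A pattern with $l$ distinct indices contributes a constant times $N^{-n-p}N(N-1)\cdots(N-l+1)$. This formula is also correct when $N<l$.

Give weight $1/2$ to each argument of a factor $\bar k$, and weight $1$ to each argument of $v$ or $\phi^\circ$. The total weight is $n+p$. If an index has total weight less than $1$, it occurs only once, in a factor $\bar k$, and the expectation vanishes. So only patterns with $l\leq n+p$ contribute.
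\end{proof}

\begin{lemma}\label{lem:conformal}
For every $\varepsilon\in(0,1)$ there are $r\in(0,1)$ and real polynomials $p_n$, with $p_0=1$ and $\deg p_n\leq n$, such that for all $y\in\R$,
\[
e^{-y}=\sum_{n\geq0}r^np_n(y),\qquad|p_n(y)|+|p_n'(y)|\leq3(e^{-2y}+e^{\varepsilon y}),\qquad|p_n'(y)|\leq2e^2(1+|y|)^n.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the real M\"obius map from the unit disc onto the disc with diameter $[-\varepsilon,2]$, with $\psi(0)=0$ and $\psi(1)=2$. Put $r=\psi^{-1}(1)$ and define $p_n$ by $e^{-\psi(w)y}=\sum_np_n(y)w^n$. Since $\psi(0)=0$, $p_n$ is a polynomial of degree at most $n$. Cauchy's estimate on $|w|=1$ gives the first bound. The Schwarz lemma gives $|\psi(w)|\leq2|w|$, so Cauchy's estimate on $|w|=(1+|y|)^{-1}$ gives the second.
\end{proof}

\subsection{The expansion}

\begin{proposition}\label{prop:gevrey}
Suppose that $\sup_x\int e^{\varepsilon|k(x,\cdot)|}\diff\mu$ and $\int e^{\varepsilon|v|}\diff\mu$ are finite for some $\varepsilon>0$, and that $\sup_N\E e^{-2Y_N}<\infty$. Then there are real numbers $(\mathsf a_j)$ and $C$ such that for all $J\geq0$ and $N\geq1$,
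\begin{equation}\label{eq:gevrey}
\Big|\E[W_Ne^{-Y_N}]-\sum_{j<J}\frac{\mathsf a_j}{N^j}\Big|\leq\frac{C^{J+1}J!}{N^J}.
\end{equation}
\end{proposition}

\begin{proof}
Jensen's inequality gives $\E e^{tA_N[v]}\leq\int e^{tv}\diff\mu$. With Lemma \ref{lem:upper} and the Cauchy--Schwarz inequality, this yields $\sup_N\E e^{\varepsilon Y_N}<\infty$ after decreasing $\varepsilon$. Apply Lemma \ref{lem:conformal} with this $\varepsilon$, and then Lemma \ref{lem:moments}. Shifting the index, we obtain polynomials $u_m$ such that
\[
\E[W_Ne^{-Y_N}]=\sum_{m\geq1}u_m(1/N),\qquad\deg u_m\leq m,\qquad\sup_N|u_m(1/N)|\leq Cr^m.
\]
Fix $r_1\in(r,1)$. By Lemma \ref{lem:interp} there is $A\geq1$ with $\|u_m\|_{[0,1/(Am)]}\leq Cr_1^m$.

The inequality of the Markov brothers \cite[Chapter 5]{BE} implies that, for $\deg u\leq m$,
\begin{equation}\label{eq:markov}
\|u^{(j)}\|_{[0,a]}\leq\frac1{j!}\Big(\frac{2m^2}a\Big)^j\|u\|_{[0,a]}.
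\end{equation}
Hence $|u_m^{(j)}|/j!\leq B_{m,j}:=Cr_1^m(2Am^3)^j/j!^2$ on $[0,1/(Am)]$. It follows that
\[
\Big|u_m(1/N)-\sum_{j<J}\frac{u_m^{(j)}(0)}{j!\,N^j}\Big|\leq\frac2{N^J}\sum_{j\leq J}B_{m,j}(Am)^{J-j}.
\]
For $N\geq Am$ this is Taylor's formula. For $N<Am$ it is the triangle inequality.

Now sum over $m$. We have $\sum_mr_1^mm^i\leq C^{i+1}i!$, and $(J+2j)!\leq27^JJ!\,j!^2$ for $j\leq J$. This gives \eqref{eq:gevrey} with $\mathsf a_j=\sum_mu_m^{(j)}(0)/j!$.
\end{proof}

\section{Control of the truncation and proof of Theorem \ref{thm:general}}\label{sec:trunc}

\subsection{Definitions}

We work under the hypotheses of Theorem \ref{thm:general}. We discard the trivial case where $f$ and $g$ vanish almost everywhere. Put $\chi(u):=\min(u^K,u^{K-1})$. Then
\begin{equation}\label{eq:FG}
N\sF_N\asymp\int f\chi(f/N)\diff\mu,\qquad N\sG_N\asymp\iint g^2\chi(g/N)\diff\mu^{\otimes2}.
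\end{equation}
Dominated convergence gives $\sF_N+\sG_N=o(N^{-K})$. If $f\in L^{K+1}$ and $g\in L^{K+2}$, then $N^{K+1}(\sF_N+\sG_N)$ is bounded. Otherwise it tends to infinity, by Fatou's lemma.

Fix a bounded conditionally positive $k'\leq g$ with $\sup_x\int(g-k')(x,\cdot)\diff\mu\leq1/80$. Fix a power of two $L_0\geq\max(2,\|k'\|_\infty)$. From now on, $L$ runs over the powers of two with $L\geq L_0$. Define
\[
f_L:=\min(f,L),\quad g_L:=\min(g,L),\quad\Delta f:=f_{2L}-f_L,\quad\Delta g:=g_{2L}-g_L,
\]
\[
z_L(N):=\E\exp\big(-T_N[g_L]-A_N[f_L+b]\big),\qquad D_L:=z_{2L}-z_L.
\]
The measure $\mu$ and the function $b$ are not modified by the truncation. By dominated convergence, for each $N$,
\begin{equation}\label{eq:telescope}
z(N)=z_{L_0}(N)+\sum_LD_L(N).
\end{equation}
Admissibility implies that
\[
\eta_S:=\sup_x\int(g(x,\cdot)-S)_+\diff\mu\longrightarrow0\qquad\text{as }S\to\infty.
\]
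The size of $D_L$ will be measured by
\[
\omega_L:=L\int\min(1,f/L)^{K+2}\diff\mu+L^2\iint\min(1,g/L)^{K+3}\diff\mu^{\otimes2}.
\]
We shall use that
\begin{equation}\label{eq:omega}
\|\Delta f\|_1+L\|\Delta g\|_1\leq\omega_L,\qquad\sum_LL^{K-1}\omega_L<\infty,\qquad\sum_L\omega_L\chi(L/N)\leq CN(\sF_N+\sG_N).
\end{equation}
The first bound holds because $\Delta f\leq L\mathbf 1_{f>L}$ and $\Delta g\leq L\mathbf 1_{g>L}$. For the other two, sum under the integral sign. The terms increase geometrically up to $L\asymp f$ (or $L\asymp g$) and then decrease geometrically. So each sum is bounded by a constant times the value of its term at $L=f$ (or $L=g$). One concludes with the moment hypothesis and \eqref{eq:FG}.

\subsection{Conditional estimates}

For $t\in[0,1]$ and $N\geq2$, let
\[
f^t:=f_L+t\Delta f,\qquad g^t:=g_L+t\Delta g,\qquad H^t:=T_N[g^t]+A_N[f^t+b].
\]
We write $\E_{x,y}$ and $\P_{x,y}$ for the law given $X_1=x$ and $X_2=y$. For $F\in\mathcal C^1(\R)$, differentiation in $t$ and exchangeability give
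\begin{equation}\label{eq:deriv}
\E F(H^1)-\E F(H^0)=\int_0^1\!\iint\Big(\Delta f(x)+\frac{N-1}2\overline{\Delta g}(x,y)\Big)\E_{x,y}F'(H^t)\diff\mu^{\otimes2}\diff t.
\end{equation}
Under $\E_{x,y}$ we define
\[
Y:=H^t-\frac{g^t(x,y)+f^t(x)+f^t(y)}N\leq H^t.
\]

\begin{lemma}\label{lem:cond}
The following hold uniformly in $x$, $y$ and $t$.
\begin{enumerate}[label=(\roman*)]
\item $\E_{x,y}e^{-2Y}\leq C$ for all $L$ and $N\geq2$.
\item $\P_{x,y}(H^t>u)\leq C\exp\big(-c\min(u,\sqrt{uN/L})\big)$ for all $u>0$ and $N\geq L$.
\item $\E_{x,y}e^{-Y}\to a_0$ as $\min(L,N)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H'$ be the statistic $T_{N-2}[g^t]+A_{N-2}[f^t+b]$ formed with $X_3,\dots,X_N$, with $H'=0$ if $N=2$. Since $\bar g^t-g^t$ and $b$ are uniformly bounded,
\begin{equation}\label{eq:Y}
Y=\frac{N-2}NH'+\frac1N\sum_{j\geq3}\big(\bar g^t(x,X_j)+\bar g^t(y,X_j)\big)+O(N^{-1}),
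\end{equation}
with a deterministic and uniform error.

(i) The middle term of \eqref{eq:Y} is bounded below. Since $k'\leq g^t\leq g$, Lemma \ref{lem:lower} bounds $\E e^{-2H'}$ uniformly.

(ii) For $N\geq L$ we have
\[
H^t\leq C+\frac1N\sum_{j\geq3}\xi_j+\frac1N\sum_{3\leq i<j}\bar g^t(X_i,X_j),\qquad\xi_j:=g^t(x,X_j)+g^t(y,X_j)+f^t(X_j).
\]
The $\xi_j$ are independent, lie in $[0,6N]$ and have bounded mean. Hence $\E e^{\sum_j\xi_j/N}\leq(1+C/N)^N\leq e^C$. For the last sum we use Lemma \ref{lem:GLZ}, with
\[
\|\bar g^t\|_2\leq C,\qquad\|\bar g^t\|_\infty\leq CL,\qquad\sup_x\int\bar g^t(x,\cdot)^2\diff\mu\leq CL.
\]
The resulting exponent is $-c\min\{u,(u^2N/L)^{1/3},(uN/L)^{1/2}\}$. The middle entry is a weighted geometric mean of the other two, so it can be dropped.

(iii) Splitting $g^t$ at height $S\geq1$ shows that the middle term of \eqref{eq:Y} has $L^1$ norm at most $C(\eta_S+SN^{-1/2})$, for every $S$. Next, $H'$ is bounded in $L^1$. It differs from a copy of $H_{N-2}$ by at most $\|g-g_L\|_2+\|f-f_L\|_1$ in $L^1$. So the difference between $Y$ and this copy tends to $0$ in $L^1$, uniformly. Both exponentials are bounded in $L^2$, and Lemma \ref{lem:const} concludes the proof.
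\end{proof}

\subsection{Expansion of one dyadic increment}

\begin{definition}
A family of sequences $(E_L(N))_{N\geq2}$, indexed by $L$, is \emph{regular} if there are coefficients $d_{L,j}$ such that, for all $j\geq0$ and $J\geq1$,
\begin{gather}
|E_L(N)|\leq C\omega_LN/L\quad(N\geq2),\qquad|d_{L,j}|\leq C_j\omega_L,\label{eq:reg1}\\
\Big|E_L(N)-\sum_{j<J}d_{L,j}(L/N)^j\Big|\leq C_J\,\omega_L(L/N)^J\quad(N\geq L).\label{eq:reg2}
\end{gather}
\end{definition}

\begin{proposition}\label{prop:regular}
The family $(D_L)$ is regular.
\end{proposition}

\begin{proof}
\textbf{Direct bound.} Take $F(y)=e^{-y}$ in \eqref{eq:deriv}. We have $f^t\geq L$ wherever $\Delta f>0$. So Lemma \ref{lem:cond}(i) gives
\[
|D_L(N)|\leq C\big(e^{-L/N}\|\Delta f\|_1+N\|\Delta g\|_1\big)\leq C\omega_LN/L.
\]

\textbf{Polynomial approximation.} Apply Lemma \ref{lem:conformal} with $\varepsilon$ smaller than the constant $c$ of Lemma \ref{lem:cond}(ii). Put $F_n(y)=e^{-y}-\sum_{m\leq n}r^mp_m(y)$. Then $|F_n'(y)|\leq Cr^n(e^{-2y}+e^{\varepsilon y})$ for all $y$, and $|F_n'(y)|\leq C(1+y)^n$ for $y\geq0$.

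Let $n\geq1$ and $N\geq n^2L$. Then $\P_{x,y}(H^t>u)$ is at most $Ce^{-cu}$ for $u\leq n^2$, and at most $Ce^{-cn\sqrt u}$ for $u\geq n^2$. We use the first bound on $F_n'$ when $H^t\leq n^2$ and the second otherwise. This gives
\[
\E_{x,y}|F_n'(H^t)|\leq Cr^n+C\sum_{j\geq n}\big(1+(j+1)^2\big)^ne^{-cnj}\leq Cr^n,
\]
with $C$ independent of $n$.

By Lemma \ref{lem:moments} there are polynomials $u_m$ of degree at most $m$, depending on $L$, such that $u_m(1/N)=r^m\E[p_m(H^1)-p_m(H^0)]$. Note that $u_0=0$. Taking $F=F_n$ in \eqref{eq:deriv}, we get
\begin{equation}\label{eq:approx}
\Big|D_L(N)-\sum_{m\leq n}u_m(1/N)\Big|\leq C\omega_Lr^nN/L\qquad\text{for }N\geq\max(2,n^2L).
\end{equation}
The case $n=0$ is the direct bound. Subtracting two consecutive inequalities gives $|u_n(1/N)|\leq C\omega_Lr^nN/L$ for $n\geq1$ and $N\geq n^2L$.

\textbf{Interpolation.} Put $M=4n^2L$. Every point of $[0,1/M]$ is within $1/(4n^2M)$ of a point $1/N$ with $M\leq N\leq4n^2M$. For such $N$ we have $N/L\leq16n^4$. By \eqref{eq:markov} with $j=1$,
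\[
\|u_n\|_{[0,1/M]}\leq C\omega_Lr^nn^4+\tfrac12\|u_n\|_{[0,1/M]}.
\]
Using \eqref{eq:markov} again, we obtain for all $j\geq0$
\begin{equation}\label{eq:derivbound}
\|u_n^{(j)}\|_{[0,1/(4n^2L)]}\leq C\omega_Lr^nn^4(8n^4L)^j.
\end{equation}
Hence $d_{L,j}:=\sum_nu_n^{(j)}(0)/(j!L^j)$ satisfies \eqref{eq:reg1}.

For $L\leq N<4L$, \eqref{eq:reg2} follows from \eqref{eq:reg1}. For $N\geq4L$, let $n$ be the largest integer with $4n^2L\leq N$. Use \eqref{eq:approx} and expand $u_1,\dots,u_n$ at $0$. By \eqref{eq:derivbound}, the Taylor remainders of order $J$ add up to at most $C_J\omega_L(L/N)^J$. Two errors are left: the right side of \eqref{eq:approx}, and the terms of index larger than $n$ in the series defining $d_{L,j}$ for $j<J$. Both are at most $C_J\omega_Ln^{4J}r^n$. As $n\asymp\sqrt{N/L}$, this is at most $C_J\omega_L(L/N)^J$.
\end{proof}

We now compare $D_L$ with the contribution of single particles and of pairs. Put
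\[
m_L(N):=N\int(e^{-f_L/N}-1)\diff\mu+\frac{N^2}2\iint\Big(e^{-g_L/N}-1+\frac{g_L}N\Big)\diff\mu^{\otimes2},\qquad D_L^0:=a_0(m_{2L}-m_L).
\]

\begin{proposition}\label{prop:compare}
The family $(D^0_L)$ is regular. For each $B\geq1$, we have $D_L(N)-D_L^0(N)=o(\omega_L)$ as $L\to\infty$, uniformly for $L/B\leq N\leq BL$.
\end{proposition}

\begin{proof}
Differentiating in $t$, we find
\begin{equation}\label{eq:D0}
D_L^0(N)=-a_0\int_0^1\Big(\int\Delta f\,e^{-f^t/N}\diff\mu+\frac N2\iint\Delta g\,(e^{-g^t/N}-1)\diff\mu^{\otimes2}\Big)\diff t.
\end{equation}
The bound $|D_L^0(N)|\leq C\omega_LN/L$ follows as for $D_L$. The other conditions follow from Taylor's formula, since $f^t,g^t\leq2L$.

Let $L/B\leq N\leq BL$, and put $\mathsf w(x,y)=\exp\big(-[g^t(x,y)+f^t(x)+f^t(y)]/N\big)$. By \eqref{eq:deriv} and Lemma \ref{lem:cond}(iii),
\[
D_L(N)=-a_0\int_0^1\!\iint\Big(\Delta f(x)\,\mathsf w+\frac N2\Delta g\,\bar{\mathsf w}\Big)\diff\mu^{\otimes2}\diff t+o(\omega_L).
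\]
Here we used that centring is self-adjoint in $L^2(\mu^{\otimes2})$. Since $U$ is bounded and $f\in L^1(\mu)$, we have $\int\mathsf w(x,\cdot)\diff\mu=e^{-f^t(x)/N}+O(N^{-1})$ uniformly in $x$. Consequently, with $\zeta:=\min(1,f/L)$,
\[
\bar{\mathsf w}(x,y)=e^{-g^t(x,y)/N}-1+O_B\big(N^{-1}+\zeta(x)+\zeta(y)\big).
\]
In view of \eqref{eq:D0}, it remains to show that $L\iint\Delta g(x,y)\zeta(x)\diff\mu^{\otimes2}=o(\omega_L)$. Apply H\"older's inequality for the measure $L\Delta g\diff\mu^{\otimes2}$, with exponent $q=K+2$. This bounds the integral by
\[
\big(L\|\Delta g\|_1\big)^{1-1/q}\Big(\eta_L\,L\int\zeta^q\diff\mu\Big)^{1/q}\leq\eta_L^{1/q}\omega_L .\qedhere
\]
\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The family $E_L:=D_L-D_L^0$ is regular. Let $d_{L,j}$ now denote its coefficients. We claim that $d_{L,j}=o(\omega_L)$ for each $j$. Suppose that this holds for all smaller indices. Apply \eqref{eq:reg2} with $J=j+1$ and $N=BL$, where $B$ is an integer. By Proposition \ref{prop:compare}, $\limsup_L|d_{L,j}|/\omega_L\leq C_{j+1}/B$. Letting $B\to\infty$ proves the claim.

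Put $R_L(N):=E_L(N)-\sum_{j<K}d_{L,j}(L/N)^j$, and consider the ratio $|R_L(N)|/(\omega_L\chi(L/N))$. By regularity it is bounded uniformly in $L$ and $N$. For fixed $B$ and $L\to\infty$, it is at most:
\begin{itemize}
\item $o(1)+C/B$ for $N\geq BL$, by \eqref{eq:reg2} with $J=K+1$ and the claim;
\item $o(1)$ for $L/B\leq N\leq BL$, by Proposition \ref{prop:compare} and the claim;
\item $o(1)+C/B$ for $N\leq L/B$, by \eqref{eq:reg1} and the claim.
\end{itemize}
So the ratio tends to $0$ as $L\to\infty$, uniformly in $N$. By \eqref{eq:omega}, for every $\theta>0$,
\[
\sum_L|R_L(N)|\leq\theta N(\sF_N+\sG_N)+C_\theta N^{-K}.
\]
Recall that $N^{K+1}(\sF_N+\sG_N)$ is either bounded or tends to infinity. The sum is therefore $o(N(\sF_N+\sG_N))+O(N^{-K})$.

Next, removing from $m_L(N)$ its terms in $N^{-j}$ with $j<K$ leaves
\[
(-1)^{K+1}\Big(N\int e_{K+1}(f_L/N)\diff\mu-\frac{N^2}2\iint e_{K+2}(g_L/N)\diff\mu^{\otimes2}\Big).
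\]
This is $O(N^{-K})$ for $L=L_0$, and it tends to $(-1)^{K+1}N(\sF_N-\sG_N)$ as $L\to\infty$. The corresponding remainders of the $D_L^0$ form a telescoping series.

For $j<K$, the coefficients of $N^{-j}$ in $D_L$ and $D_L^0$ are $O(L^j\omega_L)$. They are summable over $L$ by \eqref{eq:omega}. Finally, $z_{L_0}$ has a complete expansion, by Proposition \ref{prop:gevrey} and Lemma \ref{lem:lower}. Inserting all this in \eqref{eq:telescope}, we find a polynomial $\mathsf A$ of degree less than $K$ such that
\[
z(N)=\mathsf A(1/N)+(-1)^{K+1}a_0N(\sF_N-\sG_N)+o\big(N(\sF_N+\sG_N)\big)+O(N^{-K}).
\]
By Lemma \ref{lem:const}, $\mathsf A(0)=a_0>0$. Taking logarithms in \eqref{eq:split} and dividing by $N$ proves the theorem, with $c_1=\log a_0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:gevrey}}\label{sec:proofs}

\subsection{The logarithmic kernel}

We return to $f=P\log(1+|x|^2)$ and to the kernel \eqref{eq:glog}. For $a>0$,
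\begin{equation}\label{eq:frullani}
-\log(a+|u|^2)=\int_0^\infty\big(e^{-t(a+|u|^2)}-e^{-t}\big)\frac{\diff t}t ,
\end{equation}
and Gaussian kernels are positive definite. Hence $k_a:=-P\log(a+\delta^2)$ is bounded and conditionally positive. For $a\leq1$ we have $0\leq g-k_a\leq g+P\log2$. As $a\to0$, $g-k_a$ tends to $0$ uniformly on each set $\{g\leq S\}$. Therefore:
\begin{equation}\label{eq:criterion}
\text{if $\nu$ is finite and $(g(x,\cdot))_x$ is uniformly $\nu$-integrable, then $(\nu,g,f)$ is admissible.}
\end{equation}

We separate the long-range and short-range parts of the logarithm:
\[
\ell(x,y):=P\log(1+|x-y|^2),\qquad h(x,y):=P\log(1+|x-y|^{-2}).
\]
Then $g=f(x)+f(y)-\ell+h$. The inequality $1+|x|^2\leq2(1+|y|^2)(1+|x-y|^2)$ gives
\begin{equation}\label{eq:peetre}
|f(x)-f(y)|\leq\ell+P\log2,\qquad g\leq2\min(f(x),f(y))+h+P\log2 .
\end{equation}

\begin{lemma}\label{lem:dom}
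Under Assumption \ref{ass}, suppose that $\nu$ is finite. There are $A,\varepsilon>0$ and a kernel $w\geq0$ such that
\[
g(x,y)\leq A\min(f(x),f(y))+w(x,y),\qquad\sup_x\int e^{\varepsilon w(x,\cdot)}\diff\nu<\infty .
\]
\end{lemma}

\begin{proof}
Let $t>P\log2$, and suppose that $h(x,y)>\frac\kappa\alpha\min(f(x),f(y))+t$. Then $|x-y|<1$, so $f(y)\geq f(x)-2P\log2$. It follows that $|x-y|\leq C(1+|x|)^{-\kappa/\alpha}e^{-t/(2P)}$. For fixed $x$, the set of such $y$ has $\nu$-measure at most $Ce^{-\alpha t/(2P)}$. By \eqref{eq:peetre} we may take $A=2+\kappa/\alpha$ and $w=P\log2+\big(h-\frac\kappa\alpha\min(f(x),f(y))\big)_+$.
\end{proof}

\subsection{Necessity of the first moment}

\begin{proposition}\label{prop:converse}
Suppose that Assumption \ref{ass} holds with $\kappa=0$, and that $\log\Z_N=Nc_0+O(1)$ as $N\to\infty$ for some $c_0\in\R$. Then $M_1<\infty$.
\end{proposition}

\begin{proof}
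We do not know a priori that $\nu$ is finite, so we first restrict it to a ball. Fix a ball $B_0$ with $\nu(B_0)>0$. For $B(0,R)\supset B_0$, let $\Z_N^R$ be the partition function with $\nu$ restricted to $B(0,R)$. By Lemma \ref{lem:dom} and \eqref{eq:criterion}, Lemmas \ref{lem:eq} and \ref{lem:const} apply to this model. Its leading coefficient $c_0^R$ is at most $c_0$, because $\Z_N^R\leq\Z_N$.

For each large $N$, choose $R$ so large that $\Z_N^R\geq\Z_N/2$ and $\{f\leq N\}\subset B(0,R)$. In this proof, $\mu$, $U$, $\lambda$ and $H_N$ refer to the restricted model, and constants depend neither on $N$ nor on $R$. By \eqref{eq:split},
\begin{equation}\label{eq:zlower}
\E e^{-H_N}\geq\tfrac12e^{-Nc_0}\Z_N\geq c .
\end{equation}

\textbf{Bounds on $\mu$.} By \eqref{eq:peetre} and Assumption \ref{ass}, $\sup_y\int_{B_0}g(\cdot,y)\diff\nu<\infty$. So $\int_{B_0}U\diff\nu\leq C$, and Jensen's inequality gives $\int_{B_0}e^{-U}\diff\nu\geq c$. In particular $e^\lambda\geq c$. We also have $\lambda\leq c_0^R\leq c_0$. Hence
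\begin{equation}\label{eq:mubounds}
\mu\leq C\nu,\qquad\mu(B_0)\geq c .
\end{equation}

\textbf{Removing the short-range part.} Since $\kappa=0$, we have $\mu(B(x,r))\leq Cr^\alpha$ for all $x$ and $r\leq1$. Hence $\sup_x\int h(x,\cdot)^2\diff\mu\leq C$. For $0<a<1$, the kernel $k'=P\log\frac{1+|x-y|^2}{a+|x-y|^2}$ is bounded, and positive definite by \eqref{eq:frullani}. The difference $h-k'=P\log(1+a|x-y|^{-2})$ lies in $[0,h]$. It satisfies $\sup_x\int(h-k')(x,\cdot)\diff\mu\leq1/80$ for a small $a$ that does not depend on $R$. So Lemma \ref{lem:lower} gives $\E e^{-2T_N[h]}\leq C$.

For compactly supported signed measures $m$ of mass zero, put $\mathcal D(m):=-\iint\ell\diff m^{\otimes2}$. By \eqref{eq:frullani}, this is a non-negative quadratic form. The kernel $k:=f(x)+f(y)-\ell$ satisfies $g=k+h$ and $k(x,x)=2f(x)$. Adding the diagonal terms to $T_N[k]$, we get
\[
H_N=\frac N2\mathcal D(\mu_N-\mu)+T_N[h]+A_N\Big[\frac12\iint h\diff\mu^{\otimes2}-\int h(\cdot,y)\diff\mu(y)\Big].
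\]
The last term is bounded. By \eqref{eq:zlower} and the Cauchy--Schwarz inequality, $\E e^{-N\mathcal D(\mu_N-\mu)}\geq c$. Let $\mu_N'$ be an independent copy of $\mu_N$. Since $\mathcal D(\mu_N-\mu_N')\leq2\mathcal D(\mu_N-\mu)+2\mathcal D(\mu_N'-\mu)$, we obtain
\begin{equation}\label{eq:smallball}
\E e^{-\frac N2\mathcal D(\mu_N-\mu_N')}\geq c .
\end{equation}

\textbf{Anti-concentration.} We follow Esseen's classical approach to concentration functions. The kernel $k(x,y)=\ell(x,0)+\ell(y,0)-\ell(x,y)$ is continuous, and it is positive definite because $\mathcal D\geq0$. Let $\Phi$ be a measurable centred Gaussian field with covariance $k$. Then $\int\Phi\diff m$ has variance $\mathcal D(m)$ when $m$ has mass zero. So the left side of \eqref{eq:smallball} equals
\[
\E_\Phi\Big|\int e^{\mathrm i\Phi/\sqrt N}\diff\mu\Big|^{2N}\leq\E_\Phi\exp\Big(-N\iint\Big(1-\cos\frac{\Phi(x)-\Phi(y)}{\sqrt N}\Big)\diff\mu^{\otimes2}\Big).
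\]
Put $\Lambda:=N\iint(1-e^{-\ell/N})\diff\mu^{\otimes2}$. The variable $\Phi(x)-\Phi(y)$ has variance $2\ell(x,y)$. Apply Jensen's inequality with the probability measure $\Lambda^{-1}N(1-e^{-\ell/N})\diff\mu^{\otimes2}$. This bounds the last expression by
\[
\sup_{v>0}\E e^{-\Lambda\xi_v},\qquad\xi_v:=\frac{1-\cos(vG)}{1-e^{-v^2/2}},
\]
where $G$ is a standard Gaussian variable. If $\xi_v\leq t$, then $vG$ is within $C\sqrt t\min(1,v)$ of $2\pi\mathbb Z$. This event has probability at most $C\sqrt t$, uniformly in $v$. Hence $\E e^{-\Lambda\xi_v}\leq C\Lambda^{-1/2}$, and \eqref{eq:smallball} forces $\Lambda\leq C$.

\textbf{Conclusion.} We have shown that $\iint\min(\ell,N)\diff\mu^{\otimes2}\leq C$. Restricting $y$ to $B_0$, and using \eqref{eq:peetre} and \eqref{eq:mubounds}, gives $\int\min(f,N)\diff\mu\leq C$. By \eqref{eq:peetre} again, $U\leq C$ on $\{f\leq N\}$. On this set, $\nu=e^{U+\lambda}\mu\leq C\mu$. Therefore $\int_{f\leq N}(1+f)\diff\nu\leq C$, and we let $N\to\infty$.
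\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $M_K<\infty$, and write $\mathsf m=\min(f(x),f(y))$. By Lemma \ref{lem:dom}, $g(x,y)\leq Af(y)+w(x,y)$. So the triple is admissible by \eqref{eq:criterion}. Also $\mathsf m^{K+1}\leq f(x)^Kf(y)$, so $g\in L^{K+1}(\nu^{\otimes2})$. Theorem \ref{thm:general} gives (b), and the formula for $c_1$ follows from \eqref{eq:glog}. Clearly (b) implies (c).

We next examine the case $M_K<\infty=M_{K+1}$, in which $N^{K+1}\sF_N\to\infty$. The function $\Psi(u)=u^2\chi(u/N)$ is increasing. It satisfies $\Psi(2u)\leq2^{K+2}\Psi(u)$ and $\Psi(u)\leq u^{K+2}N^{-K}$. For every $S>0$, we therefore have
\[
\Psi(g)\leq C\Psi(\mathsf m)+C\Psi(w)\leq Cf(x)\chi\big(f(x)/N\big)f(y)\mathbf 1_{f(y)>S}+C\,\frac{S^{K+2}+w^{K+2}}{N^K}.
\]
By \eqref{eq:FG}, this gives $\sG_N\leq C\sF_N\int_{f>S}f\diff\mu+C_SN^{-K-1}$. Hence $\sG_N=o(\sF_N)$, and Theorem \ref{thm:general} yields
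\begin{equation}\label{eq:exactrem}
\frac1N\log\Z_N-\sum_{i=0}^K\frac{c_i}{N^i}\sim(-1)^{K+1}\sF_N .
\end{equation}
This remainder is $o(N^{-K})$ but not $O(N^{-K-1})$.

Now assume (c), together with $\kappa=0$ or $M_1<\infty$. By Proposition \ref{prop:converse}, $M_1<\infty$ in both cases. If $M_K=\infty$, there is $1\leq J<K$ with $M_J<\infty=M_{J+1}$. Statement (c) provides an expansion to order $N^{-J}$ with remainder $O(N^{-J-1})$. The coefficients of an expansion are unique, so this contradicts \eqref{eq:exactrem} at order $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gevrey}]
By hypothesis, $f$ has an exponential moment under $\nu$. By Lemma \ref{lem:dom}, so does $g(x,\cdot)$, uniformly in $x$. In view of Lemma \ref{lem:const}, Proposition \ref{prop:gevrey} applies to $Y_N=H_N$. The bound on the free energy follows from the case $W_N=1$, Lemma \ref{lem:log} and \eqref{eq:split}.

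The $\P_N$-expectation of $\int\phi\diff(\mu_N-\mu)^{\otimes p}$ equals $\E[W_Ne^{-H_N}]/z(N)$. So it has a complete expansion. In $\E W_N^2$, only the terms where every index occurs at least twice contribute. Hence $\E W_N^2=O(N^{-p})$, and the expectation is $O(N^{-p/2})$ by the Cauchy--Schwarz inequality. Thus $b_i=0$ for $i<p/2$.

For $V(x)=x^2/2$, put $\gamma(x)=\log\Gamma(1+Px)$. Mehta's formula \cite[(17.6.7)]{Meh} reads
\[
\log\Z_N=\frac N2\log(2\pi)+\sum_{i=1}^N\gamma(i/N)-N\gamma(1/N).
\]
The Euler--Maclaurin formula gives, with $B_{2j}$ the Bernoulli numbers,
\[
c_{2j}=\frac{B_{2j}}{(2j)!}\big(\gamma^{(2j-1)}(1)-\gamma^{(2j-1)}(0)\big)-\frac{\gamma^{(2j)}(0)}{(2j)!},\qquad j\geq1.
\]
For $n\geq2$ we have $\gamma^{(n)}(x)=(-P)^n(n-1)!\sum_{l\geq1}(l+Px)^{-n}$. Together with $|B_{2j}|/(2j)!\sim2(2\pi)^{-2j}$, this gives the stated asymptotics.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
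(i) By Fubini's theorem and \eqref{eq:peetre}, $f$ has moments of all orders. Hence so does $g$. The triangle inequality for $\delta$ gives, for every $x$,
\[
\nu\{g(x,\cdot)>S\}^2\leq\nu^{\otimes2}\{g>S-2P\log2\}=O(S^{-4}).
\]
So \eqref{eq:criterion} applies, and Theorem \ref{thm:general} holds for every $K$.

(ii) The kernels $(a+|x-y|^2)^{-s/2}$ are mixtures of Gaussian kernels, hence positive definite. They increase to $g$ as $a\to0$, uniformly away from the diagonal. Since $\nu$ is finite and has a bounded density, the triple is admissible. The density $\rho$ of $\mu$ is in $L^2$, so $X_1-X_2$ has a bounded continuous density, equal to $\int\rho^2$ at the origin. Hence $u^p\,\mu^{\otimes2}\{g>u\}$ is bounded and tends to $2\Upsilon$ as $u\to\infty$.

Apply Theorem \ref{thm:general} with $K=\lceil p\rceil-2\geq1$, so that $K+1<p\leq K+2$. Here $\sF_N=0$ and
\[
\sG_N=\frac N2\int_0^\infty e_{K+1}(u)\,\mu^{\otimes2}\{g>Nu\}\diff u .
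\]
If $p<K+2$, dominated convergence gives
\[
N^{p-1}\sG_N\longrightarrow\Upsilon\int_0^\infty e_{K+1}(u)u^{-p}\diff u=(-1)^{K+1}\Upsilon\,\Gamma(1-p).
\]
If $p=K+2$, the range $1/N<u<1$ dominates, and $\sG_N\sim\Upsilon N^{1-p}\log N/(p-1)!$. In both cases $N^{K+1}\sG_N\to\infty$. So the remainder is equivalent to $(-1)^K\sG_N$.
\end{proof}

\section{Conclusion and open questions}

For a weakly confining potential, the number of terms in the high-temperature expansion is decided by the logarithmic moments $M_K$ alone. Three questions are left open. First, for potentials that are bounded below but not weakly confining, we proved the converse in Theorem \ref{thm:main} only when $M_1<\infty$. Second, we do not know the weakest tail condition for the factorial bound of Theorem \ref{thm:gevrey}. The form of $\sF_N$ suggests $\int e^{\varepsilon\sqrt f}\diff\nu<\infty$ for some $\varepsilon>0$. Third, our estimates give no information on Borel summability or on the exponentially small corrections.

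\appendix
\section{Appendix: Lemmas and technical results}\label{app}

\begin{lemma}[Interpolation from the points $1/N$]\label{lem:interp}
For every $\theta>1$ there is $A\geq1$ such that, for all $m\geq1$ and all real polynomials $u$ of degree at most $m$,
\[
\|u\|_{[0,1/(Am)]}\leq2\theta^m\sup_{N\geq1}|u(1/N)|.
\]
\end{lemma}

\begin{proof}
Assume $u\neq0$. Put $M=16m$ and $q(x)=u(x)(1-Mx)^{7m}$. Let $S=\|q\|_{[0,1/M]}$ be attained at $x_0$. On $[0,1/(4M)]$ we have $|u|\leq(4/3)^{7m}S$. Chebyshev's bound on the growth of a polynomial outside an interval \cite[Chapter 5]{BE} then gives $|u|\leq14^m(4/3)^{7m}S$ on $[0,1/M]$. On $[1/(2M),1/M]$ it follows that $|q|\leq(14(2/3)^7)^mS<S$. Hence $x_0<1/(2M)$.

We claim that $S\leq2\sup_N|u(1/N)|$. If $x_0=0$, this holds by continuity. Otherwise there is $x_1=1/N$ with $x_0\leq x_1\leq1/(2M)$ and $x_1-x_0\leq2x_0^2$. Bernstein's inequality states that $|q'(x)|\leq8mS/\sqrt{x(1/M-x)}$. It gives
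\[
|q(x_1)-q(x_0)|\leq16mS\sqrt{2M}\,x_0^{3/2}\leq8mS/M=S/2 ,
\]
which proves the claim. Finally, for $A>16$ we have $|u|\leq(1-16/A)^{-7m}S$ on $[0,1/(Am)]$. It suffices to take $A$ large.
\end{proof}

\begin{lemma}[Taking logarithms]\label{lem:log}
Let $z(N)>0$ satisfy $|z(N)-\sum_{j<J}\mathsf a_jN^{-j}|\leq C^{J+1}J!\,N^{-J}$ for all $J\geq0$ and $N\geq1$, with $\mathsf a_0>0$. Then $\log z(N)$ satisfies bounds of the same form.
\end{lemma}

\begin{proof}
The sequence $\log z(N)$ is bounded, which settles $J=0$. Let $J\geq1$ and $\mathsf A_J(w)=\sum_{j<J}\mathsf a_jw^j$. The hypothesis implies $|\mathsf a_j|\leq C^{j+1}j!$. So there is a small $\theta>0$, independent of $J$, such that $|\mathsf A_J-\mathsf a_0|\leq\mathsf a_0/2$ on the disc $|w|\leq\theta/J$. On this disc $\log\mathsf A_J$ is holomorphic and uniformly bounded. Its Taylor coefficients of order $j<J$ do not depend on $J$, and they are at most $C(J/\theta)^j$.

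For $N\geq2J/\theta$, Cauchy's estimates bound the Taylor remainder of order $J$ at $1/N$ by $C(J/(\theta N))^J$. Moreover $|\log z(N)-\log\mathsf A_J(1/N)|\leq C^{J+1}J!\,N^{-J}$. For $N<2J/\theta$, the triangle inequality gives the bound $C(J+1)(2J/(\theta N))^J$. We conclude with $J^J\leq e^JJ!$.
\end{proof}

The last lemma is the inequality of Gin\'e, Lata{\l}a and Zinn \cite[Section 3]{GLZ}, combined with the decoupling theorem of \cite{dlPMS}. We have bounded the operator norm that appears there by the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:GLZ}
There are universal constants $c,C>0$ with the following property. Let $k$ be a bounded symmetric kernel and $\mathsf v=\sup_x\int\bar k(x,\cdot)^2\diff\mu$. For all $n\geq2$ and $u>0$,
\[
\P\Big(\Big|\sum_{i<j\leq n}\bar k(X_i,X_j)\Big|>u\Big)\leq C\exp\Big(-c\min\Big\{\frac u{n\|\bar k\|_2},\Big(\frac{u^2}{n\mathsf v}\Big)^{1/3},\Big(\frac u{\|\bar k\|_\infty}\Big)^{1/2}\Big\}\Big).
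\]
\end{lemma}

\end{document}
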